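# Cut elimination for Intuitionistic Unitary Linear Logic by evaluation into circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamiroy, Valiron and Vilmart proved that the three cut rules of their logic IULL can be eliminated without changing the linear map that a proof denotes. We give a short, self-contained proof. We evaluate a proof to a circuit and read the circuit back as a cut-free proof. No inferences are permuted, and no inversion lemma or cut rank is used. The same argument gives their coherence and universality theorems.

## 1. Introduction

Intuitionistic Unitary Linear Logic (IULL) is a sequent calculus for higher-order quantum processes, introduced in [1]. It has *linear sequents* $\Phi\vdash H$ and *unitary sequents* $P:\Omega\Vdash C$. Here $\Omega$ is a list of "worlds" in superposition, and $P$ is a set of "promises" recording function applications shared between worlds. Every proof $\pi$ denotes a linear map $[\![\pi]\!]$. The main theorem of [1] is the following.

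**Theorem (cut elimination).**

1. If $\pi$ proves $\Phi\vdash H$, this sequent has a cut-free proof $\rho$ with $[\![\rho]\!]=[\![\pi]\!]$.
2. If $\pi$ proves $P:\Omega\Vdash C$, there are a cut-free promise set $Q$ and a cut-free proof $\rho$ of $Q:\Omega\Vdash C$ with $[\![\rho]\!]=[\![\pi]\!]$. The set $Q$ is obtained from $P$ by replacing the proof in each promise by a cut-free proof with the same denotation.

**The previous proof.** To my knowledge, the only earlier proof is that of [1, Appendices B and C.3]. It pushes cuts upwards, which is difficult because a cut formula can be decomposed at different times in different worlds, and worlds can merge. It uses:

- a reduction to "simple" proofs;
- a graphical calculus, with a commutation lemma for blocks of rules;
- three inversion lemmas;
- a rank-reduction case analysis for each of the three cuts;
- a final double induction.

**What is new.** We replace all of this by two lemmas on circuits, one induction on formulas and one induction on proofs. Three observations make this possible.

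- Once ground formulas are multiplied out, a ground cut is composition of circuits.
- If the result of an application is labelled by the application itself, circuits need not create promises. These are restored in a single pass at the end.
- A higher cut then only extends an environment, however many worlds it affects.

Section 6 derives the coherence and universality theorems of [1] from the same argument.

The general method is Tait's computability argument [2] in the form of normalization by evaluation [3]. For linear logic, see Okada [4] and Hasegawa [5]. Our treatment of $\otimes$ by pending eliminations is analogous to Veltri's [6]. Multiplying objects out into polynomials and tensoring one monomial at a time is familiar from tape diagrams [7]. No result of these papers, or of [1], is assumed.

**A side condition.** In [1], the rule that creates a promise has freshness as its only side condition. The definition of a promise adds a *proviso*: the label of the function must not occur among the labels of its arguments. We first prove the theorem for all sequents without imposing the proviso.

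Section 7 shows that the proviso holds automatically unless a world of the end sequent can come to contain one label twice. So with the proviso imposed, we obtain part 1 in full and part 2 for all but these degenerate sequents. Some such exception is necessary: we give a degenerate sequent for which part 2, with the proviso, is false.

## 2. The calculus

This section restates the definitions of [1], grouping rules of the same shape.

### Terms

Ground terms and higher terms are given by
$$A,B,C::=1\mid a\mid A\boxtimes B\mid A\oplus B,\qquad F,G,H::=A\Rightarrow B\mid F\otimes G\mid F\multimap G\mid F\,\&\,G .$$

Each term denotes a finite-dimensional space. The term $1$ denotes $\mathbb C$, and each atom $a$ denotes a fixed Hilbert space. The connectives $\boxtimes,\otimes$ denote tensor products, $\oplus,\&$ denote direct sums, and $\Rightarrow,\multimap$ denote spaces of linear maps. A list of terms denotes the tensor product of its entries.

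A *map* $f:X\to Y$ is a linear map between the spaces denoted by $X$ and $Y$, together with its syntactic source and target. If the values of $f$ are functions applicable to the values of $g$, define $f\bullet g$ by $\psi\otimes\varphi\mapsto f(\varphi)(g(\psi))$. Then
$$(f\bullet g)\circ(t\otimes s)=(f\circ s)\bullet(g\circ t).\tag{1}$$

### Labels, worlds and promises

A *label* is a literal preceded by a word in $\otimes_1,\otimes_2,\oplus_1,\oplus_2$. Unused literals are always available. We write $\hat\Phi$ for a list $\Phi$ of higher terms with a label on each entry.

The *children* of $(F_1\otimes F_2)^\alpha$ are the terms $F_i^{\otimes_i\alpha}$. Those of $(F_1\,\&\,F_2)^\alpha$ are the terms $F_i^{\oplus_i\alpha}$. The *descendants* of a labelled term are the term itself, its children, their children, and so on.

A *world* $(\hat\Phi;\Gamma)$ consists of a labelled list and a list of ground terms, and denotes their tensor product. We omit an empty component and write $\varepsilon$ for the empty world. A list of worlds denotes the direct sum of its entries. Concatenation is written $X\mid Y$. The product
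$$(\hat\Phi_i;\Gamma_i)_i\times(\hat\Psi_j;\Delta_j)_j=(\hat\Phi_i,\hat\Psi_j;\Gamma_i,\Delta_j)_{i,j}$$
denotes the tensor product, by distributivity.

A *promise* is a tuple $(\hat\Phi,\sigma,(F\multimap G)^\alpha,G^\beta)$, where $\sigma$ proves $\Phi\vdash F$ and $\beta$ does not occur in $\hat\Phi$. In a sequent $P:\Omega\Vdash C$, the world list $\Omega$ is nonempty and the promises in $P$ have distinct output labels $\beta$.

Sequents are *consistently labelled*: if $F^\alpha$ and $G^{w\alpha}$ both occur in $\Omega$ or $P$, the second is a descendant of the first. A label $\beta$ is *fresh* for a sequent if no label of the sequent is a suffix of $\beta$ or has $\beta$ as a suffix. The proofs we construct use only new literals as fresh labels. Read upwards, every rule below preserves consistent labelling.

### Exchanges and right rules

Exchange rules permute the terms of a list or the worlds of a world list. They precompose the denotation with the corresponding symmetry.

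The axioms $P:A\Vdash A$ and $P:\varepsilon\Vdash1$ denote identities. The other right rules are as follows, where $f_1,f_2$ are the denotations of the premises.

| Rule | Premises | Conclusion | Denotation $f$ |
|---|---|---|---|
| $\otimes$R | $\Phi\vdash F$ and $\Psi\vdash G$ | $\Phi,\Psi\vdash F\otimes G$ | $f_1\otimes f_2$ |
| $\&$R | $\Phi\vdash F$ and $\Phi\vdash G$ | $\Phi\vdash F\,\&\,G$ | $(f_1,f_2)$ |
| $\multimap$R | $F,\Phi\vdash G$ | $\Phi\vdash F\multimap G$ | $f\bullet\mathrm{id}_F=f_1$ |
| $\Rightarrow$R | $\emptyset:(\hat\Phi;A)\Vdash B$ | $\Phi\vdash A\Rightarrow B$ | $f\bullet\mathrm{id}_A=f_1$ |
| $\boxtimes$R | $P:\Omega_1\Vdash A$ and $P:\Omega_2\Vdash B$ | $P:\Omega_1\times\Omega_2\Vdash A\boxtimes B$ | $f_1\otimes f_2$ |
| $\oplus$R | $P:\Omega_1\Vdash A$ and $P:\Omega_2\Vdash B$ | $P:\Omega_1\mid\Omega_2\Vdash A\oplus B$ | $f_1\oplus f_2$ |

In $\Rightarrow$R, the labels of $\hat\Phi$ are distinct literals.

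### Left rules and cuts

Each remaining rule is given by a map $g:X\to Y$ from the following table.

| Row | $X$ | $Y$ | $g$ | Side premise $\sigma$ |
|---|---|---|---|---|
| $\otimes$ | $(F\otimes G)^\alpha$ | $F^{\otimes_1\alpha},G^{\otimes_2\alpha}$ | $\mathrm{id}$ | |
| $\&_i$ | $(F_1\,\&\,F_2)^\alpha$ | $F_i^{\oplus_i\alpha}$ | $\mathrm{pr}_i$ | |
| $\multimap$ | $\hat\Phi,(F\multimap G)^\alpha$ | $G^\beta$ | $\mathrm{id}\bullet[\![\sigma]\!]$ | $\Phi\vdash F$ |
| higher cut | $\hat\Phi$ | $F^\beta$ | $[\![\sigma]\!]$ | $\Phi\vdash F$ |
| $1$L | $1$ | $\varepsilon$ | $\mathrm{id}$ | |
| $\boxtimes$L | $A\boxtimes B$ | $A,B$ | $\mathrm{id}$ | |
| $\oplus$L | $A\oplus B$ | $A\mid B$ | $\mathrm{id}$ | |
| phase | $\varepsilon$ | $\varepsilon$ | $e^{i\theta}$ | |
| rotation | $\varepsilon\mid\varepsilon$ | $1\oplus1$ | $R_\theta$ | |
| $\Rightarrow$L | $\Omega_1\times(A\Rightarrow B)^\alpha$ | $B$ | $\mathrm{id}\bullet[\![\sigma]\!]$ | $P:\Omega_1\Vdash A$ |
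| ground cut | $\Omega_1$ | $A$ | $[\![\sigma]\!]$ | $P:\Omega_1\Vdash A$ |

Here $R_\theta$ is the $2\times2$ rotation matrix of angle $\theta$. Each row gives a rule for unitary sequents, with main premise $\pi'$:
$$\frac{P:(Y\times Z)\mid\Omega\Vdash C}{P:(X\times Z)\mid\Omega\Vdash C},\qquad[\![\pi]\!]=[\![\pi']\!]\circ\big((g\otimes\mathrm{id}_Z)\oplus\mathrm{id}_\Omega\big).\tag{2}$$

The list $\Omega$ may be empty. The list $Z$ is a single world, except in the higher cut, where $Z$ is any nonempty world list and $\beta$ is fresh for the conclusion.

The row $\multimap$ gives two rules. Let $p=(\hat\Phi,\sigma,(F\multimap G)^\alpha,G^\beta)$.

- In $\multimap_{\rm new}$, the label $\beta$ is fresh for the conclusion, and the main premise has promise set $P\cup\{p\}$.
- In $\multimap_{\rm pro}$, the condition $p\in P$ replaces the side premise.

With labels erased, the first four rows also give the left rules and the cut for linear sequents. From $Y,\Theta\vdash H$ one infers $X,\Theta\vdash H$, with denotation $[\![\pi']\!]\circ(g\otimes\mathrm{id}_\Theta)$.

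A proof or promise set is *cut-free* if none of the three cuts occurs anywhere in it.

## 3. Circuits

A world is *flat* if all its ground terms are atoms. Multiply out ground terms by
$$\|1\|=\varepsilon,\quad\|a\|=a,\quad\|A\boxtimes B\|=\|A\|\times\|B\|,\quad\|A\oplus B\|=\big(\|A\|\mid\|B\|\big).$$
Put $\|(\hat\Phi;A_1,\dots,A_k)\|=\hat\Phi\times\|A_1\|\times\dots\times\|A_k\|$, and flatten a world list world by world. We identify the spaces of $\Omega$ and $\|\Omega\|$ by distributivity. Two facts are immediate from the rules, for any $P$.

**(F1)** The axioms, $\boxtimes$R and $\oplus$R prove $P:\|A\|\Vdash A$ with denotation $\mathrm{id}$.

**(F2)** The rules $1$L, $\boxtimes$L, $\oplus$L and exchange derive $P:\Omega\Vdash C$ from $P:\|\Omega\|\Vdash C$ without changing the denotation.

For use in circuits, we enlarge the set of labels recursively. Any expression $\langle\hat\Phi,\sigma,(F\multimap G)^\alpha\rangle$, with $\sigma$ a cut-free proof of $\Phi\vdash F$, may serve as a literal. We call it a *name*. Names never occur in sequents or proofs. Labels in circuits need not be consistent or distinct.

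Let $Q$ be a cut-free promise set. The *$Q$-gates* are the following maps between flat world lists:

- $e^{i\theta}:\varepsilon\to\varepsilon$ and $R_\theta:(\varepsilon\mid\varepsilon)\to(\varepsilon\mid\varepsilon)$;
- the application map $\mathrm{id}\bullet\mathrm{id}_A:\|A\|\times(A\Rightarrow B)^\alpha\to\|B\|$;
- the maps in rows $\otimes$ and $\&_i$;
- the map in row $\multimap$, if its promise belongs to $Q$ or if $\beta$ is the name $\langle\hat\Phi,\sigma,(F\multimap G)^\alpha\rangle$.

A *layer* is a map $(g\otimes\mathrm{id}_\omega)\oplus\mathrm{id}_\Omega$, where $g$ is a gate, $\omega$ is a flat world and $\Omega$ is a possibly empty flat list. A map $X\to Y$ between world lists is a *$Q$-circuit* if, as a map $\|X\|\to\|Y\|$, it is a composite of layers and exchanges. Intermediate world lists must match exactly, labels included.

"Circuit" alone means $\emptyset$-circuit. A circuit is a $Q$-circuit for every $Q$.

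**Lemma 1.** $Q$-circuits are closed under $\circ$, $\oplus$ and $\otimes$. They include all identities and exchanges, and the maps in rows $1$L, $\boxtimes$L, $\oplus$L, phase and rotation.

*Proof.* The listed maps flatten to identities, composites of exchanges, or gates. Closure under $\circ$ holds by definition. Flattening respects $\mid$ and, up to the order of worlds, $\times$. So we may assume all lists flat.

The operations $-\oplus\mathrm{id}_\Omega$ and $-\otimes\mathrm{id}_\omega$ preserve layers and exchanges, hence $Q$-circuits. Now $c\oplus d=(c\oplus\mathrm{id})\circ(\mathrm{id}\oplus d)$, and $\mathrm{id}\oplus d$ is $d\oplus\mathrm{id}$ up to exchanges. This gives closure under $\oplus$.

Up to exchanges, $c\otimes\mathrm{id}_Z$ is $\bigoplus_{\omega\in Z}c\otimes\mathrm{id}_\omega$, and $\mathrm{id}\otimes d$ is $d\otimes\mathrm{id}$. So $c\otimes d=(c\otimes\mathrm{id})\circ(\mathrm{id}\otimes d)$ is a $Q$-circuit. ∎

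**Lemma 2 (read-back).** Let $Q:\Omega\Vdash C$ be a sequent with $Q$ cut-free. Every $Q$-circuit $\Omega\to C$ is the denotation of a cut-free proof of this sequent.

*Proof.* Write the circuit as a sequence of layers and exchanges from $\|\Omega\|$ to $\|C\|$. Each label in the sequence ends in an ordinary literal or in a name. Replace these finitely many names by distinct new literals.

Build the proof upwards. Begin with (F2), turn each exchange into an exchange rule and each layer into an instance of (2), and finish with (F1). The gates are treated as follows.

- A phase, $\otimes$ or $\&_i$ gate uses the rule of that name.
- A rotation uses the rotation rule, then (F2).
- An application map uses $\Rightarrow$L with side premise (F1), then (F2).
- A $\multimap$ gate from $Q$ uses $\multimap_{\rm pro}$.
- A $\multimap$ gate whose output was a name uses $\multimap_{\rm new}$ the first time it occurs, and $\multimap_{\rm pro}$ afterwards.

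Only the last item needs justification. A label ending in a given name can first enter a world only through the unique gate that the name describes. So at the first occurrence of that gate, no world and no promise has yet contained such a label, and the output label is fresh. At later occurrences the promise is available, because all layers lie on one branch of the proof.

By (2), the denotation is the given composite. ∎

## 4. Good maps

A *chain* is a map between unlabelled lists of higher terms that is a composite of exchanges and maps $g\otimes\mathrm{id}$. Here $g$ comes from row $\otimes$, $\&_i$ or $\multimap$, with labels erased and $\sigma$ cut-free. Chains are closed under $\circ$ and $\otimes$.

Chains *lift*: given a chain $s:\Phi\to\Psi$ and any labelling $\hat\Phi$, there is a labelling $\hat\Psi$ for which $s:\hat\Phi\to\hat\Psi$ is a circuit. To find it, follow the chain and label the output of each $\multimap$ step by its name.

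Call $f:\Phi\to F$ *definable* if it is the denotation of a cut-free proof of $\Phi\vdash F$. By the left rules, precomposition with a chain preserves definability.

**Definition.** *Good* maps are defined by induction on the target.

- $f:\Phi\to A\Rightarrow B$ is good if $f\bullet\mathrm{id}_A:(\hat\Phi;A)\to B$ is a circuit for every labelling $\hat\Phi$, names allowed.
- $f:\Phi\to F_1\,\&\,F_2$ is good if both maps $\mathrm{pr}_i\circ f$ are good.
- $f:\Phi\to F_1\otimes F_2$ is good if $f=(f_1\otimes f_2)\circ s$ for some chain $s:\Phi\to\Psi_1,\Psi_2$ and good maps $f_i:\Psi_i\to F_i$.
- $f:\Phi\to F\multimap G$ is good if $f\bullet g:\Psi,\Phi\to G$ is good for every $\Psi$ and every good $g:\Psi\to F$.

**Lemma 3.** For every higher term $H$:

(a) if $f$ is a good map into $H$ and $s$ is a chain, then $f\circ s$ is good;

(b) $\mathrm{id}_H$ is good;

(c) every good map into $H$ is definable.

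*Proof.* We prove the three statements together by induction on $H$.

*Case $A\Rightarrow B$.* (a) We have $(f\circ s)\bullet\mathrm{id}_A=(f\bullet\mathrm{id}_A)\circ(\mathrm{id}_A\otimes s)$. Lift $s$ and use Lemma 1. (b) The map $\mathrm{id}\bullet\mathrm{id}_A$ is a gate. (c) Label the source by distinct ordinary literals, then use Lemma 2 and $\Rightarrow$R.

*Case $F_1\,\&\,F_2$.* (a) holds componentwise. (b) Each $\mathrm{pr}_i$ is a chain into $F_i$, so it is good by (a) and (b) for $F_i$. (c) Use $\&$R.

*Case $F_1\otimes F_2$.* (a) Chains compose. (b) Take $f_i=\mathrm{id}_{F_i}$ and $s$ from row $\otimes$. (c) The map $f_1\otimes f_2$ is definable by $\otimes$R, hence so is $(f_1\otimes f_2)\circ s$.

*Case $F\multimap G$.* (a) Use $(f\circ s)\bullet g=(f\bullet g)\circ(\mathrm{id}\otimes s)$ and (a) for $G$. (b) A good map $g$ into $F$ is definable by (c) for $F$. So $\mathrm{id}\bullet g$ is a chain into $G$, and it is good by (a) and (b) for $G$. (c) By (b) for $F$, the map $f\bullet\mathrm{id}_F$ is good. By (c) for $G$ it is definable. Use $\multimap$R. ∎

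## 5. Evaluation

Fix a cut-free promise set $Q$. Given a sequent $P:\Omega\Vdash C$, let $D$ be the set of descendants of the labelled terms occurring in $\Omega$ or $P$.

Suppose each $x=F^\alpha$ in $D$ is assigned a labelled list $x^*$, names allowed, and a good map $\eta_x:x^*\to F$. Goodness ignores the labels of $x^*$. Replacing each $x$ by $x^*$ turns a world list $X$ over $D$ into a world list $X^*$. The maps $\eta_x$, with identities on ground terms, combine by $\otimes$ and $\oplus$ into a map $\eta_X:X^*\to X$. Call $g:X\to Y$ *simulated* if
$$g\circ\eta_X=\eta_Y\circ c\quad\text{for some $Q$-circuit }c:X^*\to Y^*.$$

The assignment is a *$Q$-environment* for the sequent if it simulates the rows $\otimes$ and $\&_i$ on terms of $D$, and the row $\multimap$ of each promise in $P$. We need two observations.

**(S)** Simulated maps are closed under $\circ$, $\oplus$ and $\otimes$. They include all the maps listed in Lemma 1.

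This follows from Lemma 1, since $\eta$ respects $\mid$ and $\times$, commutes with exchanges, and is the identity on ground terms.

**(E)** Let $x=F^\beta$ and let $f:\hat\Psi\to F$ be good. There is an assignment on the descendants of $x$ that has $x^*=\hat\Psi$ and $\eta_x=f$, and that simulates their $\otimes$ and $\&_i$ rows.

We construct it by recursion on $F$. If $F=F_1\,\&\,F_2$, give the children the maps $\mathrm{pr}_i\circ f:\hat\Psi\to F_i$, and take $c=\mathrm{id}$. If $F=F_1\otimes F_2$, write $f=(f_1\otimes f_2)\circ s$ and lift $s$ to a circuit $c:\hat\Psi\to\hat\Psi_1,\hat\Psi_2$. Give the children the maps $f_i:\hat\Psi_i\to F_i$. Other terms have no children.

A *good substitution* into a list $F_1,\dots,F_n$ is a map $f_1\otimes\dots\otimes f_n$ with each $f_i:\Psi_i\to F_i$ good.

**Lemma 4 (evaluation).** Let $\pi$ be any proof, possibly with cuts.

**(L)** If $\pi$ proves $\Phi\vdash H$, then $[\![\pi]\!]\circ t$ is good for every good substitution $t$ into $\Phi$.

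**(U)** If $\pi$ proves $P:\Omega\Vdash C$, then $[\![\pi]\!]$ is simulated in every $Q$-environment for this sequent, for every cut-free $Q$. Equivalently, $[\![\pi]\!]\circ\eta_\Omega$ is a $Q$-circuit.

*Proof.* We use simultaneous induction on $\pi$.

First suppose that the last rule has a side premise $\sigma$ proving $\Phi\vdash F$, so that its map $g:X\to Y$ is from the higher cut row or from row $\multimap$. Then
$$g\circ t\text{ is good for every good substitution }t\text{ into }X.\tag{3}$$
For a cut, this is the induction hypothesis for $\sigma$. For $\multimap$, write $t=t_0\otimes f$ with $f$ a good map into $F\multimap G$. By (1), $g\circ t=f\bullet([\![\sigma]\!]\circ t_0)$. This is good because $f$ and $[\![\sigma]\!]\circ t_0$ are.

*Linear exchange, left rules and cut.* Here $[\![\pi]\!]=[\![\pi']\!]\circ h$, where $h$ is an exchange or $g\otimes\mathrm{id}$. In each case $h\circ t=t'\circ s$ for some good substitution $t'$ and chain $s$:

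- for an exchange, permute the factors of $t$;
- for $\otimes$ and $\&_i$, use the definition of goodness;
- for $\multimap$ and cut, use (3).

So $[\![\pi]\!]\circ t=[\![\pi']\!]\circ t'\circ s$ is good, by induction and Lemma 3(a).

*Linear right rules.* The cases $\otimes$R and $\&$R are immediate from the induction hypothesis and the definition of goodness. For $\multimap$R and any good $g$, the map $([\![\pi]\!]\circ t)\bullet g=[\![\pi']\!]\circ(g\otimes t)$ is good by induction.

For $\Rightarrow$R, fix a labelling of the source of $t$. The labels of the premise are distinct literals, so applying (E) to each factor of $t$ gives an $\emptyset$-environment for the premise. By (U), the map $([\![\pi]\!]\circ t)\bullet\mathrm{id}_A=[\![\pi']\!]\circ\eta_{(\hat\Phi;A)}$ is a circuit, as required.

*Unitary rules.* Except in the higher cut and $\multimap_{\rm new}$, an environment for the conclusion restricts to one for each premise. The axioms, exchanges, $\boxtimes$R and $\oplus$R therefore follow from (S) and induction.

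For a rule of the form (2), it suffices by (S) and induction to simulate $g$, after extending the environment to the main premise if necessary.

- The rows $1$L, $\boxtimes$L, $\oplus$L, phase and rotation are covered by (S).
- The rules $\otimes$, $\&_i$ and $\multimap_{\rm pro}$ are covered by the definition of an environment.
- For a ground cut, $g=[\![\sigma]\!]$ is simulated by induction.
- For $\Rightarrow$L on $x=(A\Rightarrow B)^\alpha$, we have $g=(\mathrm{id}\bullet\mathrm{id}_A)\circ([\![\sigma]\!]\otimes\mathrm{id}_x)$. The right factor is simulated by induction. The left factor is simulated by $\eta_x\bullet\mathrm{id}_A$, which is a circuit because $\eta_x$ is good.
- For a higher cut or $\multimap_{\rm new}$, the target $Y$ is a single term $y$ with a fresh label, so its descendants lie outside $D$. By (3), $g\circ\eta_X$ is good. Use (E) to extend the assignment with
$$y^*=X^*,\qquad\eta_y=g\circ\eta_X.$$
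Then $g$ is simulated by the identity circuit. In the case of $\multimap_{\rm new}$, this is also the condition required for the new promise. So the extended assignment gives an environment for the main premise. ∎

### Proof of the theorem

For part 1, the identity of $\Phi$ is a good substitution by Lemma 3(b). So $[\![\pi]\!]$ is good by Lemma 4, and definable by Lemma 3(c).

For part 2, use part 1 to replace the proof in each promise of $P$ by a cut-free proof with the same denotation. Call the result $Q$. Put $x^*=x$ and $\eta_x=\mathrm{id}$ for all $x\in D$. These maps are good by Lemma 3(b). Every map that an environment must simulate is itself a $Q$-gate, so this is a $Q$-environment. By Lemma 4, $[\![\pi]\!]$ is a $Q$-circuit $\Omega\to C$. Lemma 2 gives $\rho$. ∎

## 6. Coherence and universality

The *values* of higher terms are defined in [1] as follows. The values of $A\Rightarrow B$ are the unitaries. Those of $F\,\&\,G$ are the pairs of values, and those of $F\otimes G$ are the tensor products of values. Those of $F\multimap G$ are the linear maps sending values to values.

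A *consistent valuation* $v$ of a unitary sequent assigns a value to each term of $D$, subject to two conditions:

- the value of a term with children is the pair, or the tensor product, of the values of its children;
- each promise satisfies $v(G^\beta)=v((F\multimap G)^\alpha)\big([\![\sigma]\!](v(\hat\Phi))\big)$.

In [1] the first condition is expressed by projecting values to their components. We read it as applying to the terms in promises as well as those in worlds.

**Corollary 5 (coherence).** A proof of $\Phi\vdash H$ sends tensor products of values to values. If $\pi$ proves $P:(\hat\Phi_i;\Gamma_i)_i\Vdash C$ and $v$ is a consistent valuation, then the maps $u_i=[\![\pi]\!](v(\hat\Phi_i)\otimes-):\Gamma_i\to C$ satisfy
$$u_i^\dagger u_i=\mathrm{id},\qquad u_i^\dagger u_j=0\ \ (i\ne j),\qquad\sum_iu_iu_i^\dagger=\mathrm{id}.$$

*Proof.* Repeat the definition of goodness and the proof of Lemma 4 with three changes. Allow only the empty list as the source of a good map, allow only $\mathrm{id}_{\mathbb C}$ as a chain, and read "unitary" for "circuit" and "$Q$-circuit".

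The only facts about circuits and chains used in that proof, including (S) and (E), are Lemma 1, the closure and lifting properties of chains, and Lemma 3(a). All are now trivial. The good maps are exactly the values, and a consistent valuation is an environment.

So (L) is the first claim. Statement (U) says that the block row $(u_i)_i:\bigoplus_i\Gamma_i\to C$ is unitary, which is the second. ∎

**Corollary 6 (universality).** Let $\underline n=1\oplus\dots\oplus1$, with $n\ge1$ summands. Every unitary on $\mathbb C^n$ is denoted by a cut-free proof of $\vdash\underline n\Rightarrow\underline n$.

*Proof.* The list $\|\underline n\|$ consists of $n$ empty worlds, so phases on one coordinate and rotations of two coordinates are circuits. They generate the unitary group by the usual Givens elimination: phases make the first column real and nonnegative, rotations carry it to the first basis vector, and one continues by induction on $n$. Apply Lemma 2 and $\Rightarrow$R. ∎

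## 7. The proviso on promises

The proviso in [1] requires that $\alpha$ not occur in $\hat\Phi$ in any promise $(\hat\Phi,\sigma,(F\multimap G)^\alpha,G^\beta)$.

Regard the higher terms of a world as a multiset. A *$P$-run* is a sequence of replacements $X\mapsto Y$ in this multiset, each taken from row $\otimes$, row $\&_i$ or a promise of $P$. Call $P:\Omega\Vdash C$ *separated* if no $P$-run from a world of $\Omega$, including the empty run, ends with a repeated label.

**Proposition 7.** In any proof of a linear sequent or of a separated sequent, all unitary sequents are separated. Hence every promise created in the proof satisfies the proviso.

*Proof.* Decomposing a single term by rows $\otimes$ and $\&_i$ never repeats a label. So the premise of $\Rightarrow$R is separated. It remains to check that the unitary rules preserve separation upwards.

Discarding terms or performing a step of a run preserves the property. This covers all rules except the higher cut and $\multimap_{\rm new}$. The higher cut discards terms and adds at most one fresh term to each world. The descendants of that term occur in no promise, so it can only be decomposed, and no repetition arises.

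For $\multimap_{\rm new}$ with new promise $p$, each world of the premise is reached from a world of the conclusion by a $(P\cup\{p\})$-run. Consider any such run from a world of the conclusion. Omit all uses of $p$ and all steps on descendants of its output $G^\beta$. By freshness, what remains is a $P$-run. Its result consists of the original final terms that are not descendants of $G^\beta$, together with one copy of the inputs of $p$ for each use of $p$.

This result has no repeated label, so $p$ was used at most once. The descendants of $G^\beta$ in the original result therefore come from a single copy of that term. So the original result has no repeated label either.

Finally, the conclusion of $\multimap_{\rm new}$ contains $\hat\Phi$ and $(F\multimap G)^\alpha$ in one world. Separation gives the proviso. ∎

Passing from $P$ to $Q$ changes no labels. So **with the proviso imposed, the theorem holds for all linear sequents and all separated unitary sequents**. These include every sequent that occurs in a proof of a linear sequent.

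**Proposition 8.** With the proviso imposed, part 2 of the theorem fails for some sequent that is not separated.

*Proof.* Put
$$S=1\Rightarrow a,\qquad T=1\Rightarrow1,\qquad K=(a\boxtimes a)\Rightarrow1,\qquad H=(S\multimap T)\multimap T.$$
Consider the consistently labelled sequent $\emptyset:(K^\kappa,H^\alpha,H^\alpha)\Vdash1$, which has one world.

*It is provable.* Three uses of $\Rightarrow$L above $\Rightarrow$R give $S,S,K\vdash T$. Then $\multimap$R gives $S,K\vdash S\multimap T$, the left rule for $\multimap$ gives $S,K,H\vdash T$, and $\multimap$R gives a proof $\sigma$ of $K,H\vdash S\multimap T$. The identity sequents used here and below are provable by Lemma 3.

Now work upwards from our sequent. Cut against $H\vdash H$ to give one copy of $H$ a fresh label. Apply the other copy by $\multimap_{\rm new}$ with $\sigma$, which respects the proviso. The remaining world $T^\beta$ proves $1$ by $\Rightarrow$L.

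*It has no cut-free proof, for any cut-free $Q$.* Axioms contain no higher terms, so such a proof must use a $\multimap$ rule. At a lowest one, each world contains only copies of $H^\alpha$ and at most one $K^\kappa$ as higher terms. By the proviso, the argument list is empty or is $K^\kappa$.

We therefore have a cut-free proof of $\vdash S\multimap T$ or of $K\vdash S\multimap T$. Up to exchanges, it ends with $\Rightarrow$R followed by $\multimap$R. So it contains a cut-free proof of $(S;1)\Vdash1$ or of $(S,K;1)\Vdash1$, with labels omitted.

The only terms that can occur in that proof are $1,\ 1\oplus1,\ a,\ a\boxtimes a,\ S,\ K$. Give them the weights $0,0,1,2,1,-2$ respectively. By induction on that proof, every world has the same total weight as the succedent. But $(S;1)$ has weight $1$ and $(S,K;1)$ has weight $-1$, while the succedent has weight $0$. This is a contradiction. ∎
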